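\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tbG}{\tilde{\mathbf{G}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Hom}{Hom}
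\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[$P$-adic interpolation of metaplectic forms]
{$P$-adic interpolation of metaplectic forms of discrete series type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a simply connected semi-simple group over a number field, with discrete series at infinity. We interpolate $p$-adically the ordinary cusp forms of discrete series type and sufficiently regular weight on an arbitrary metaplectic cover of $\bG$. In contrast with the work of Hill and Loeffler, the cover need not split at the infinite places. For holomorphic forms, such as Siegel modular forms of half-integral weight, and for covers which do split at infinity, we also construct a finite slope eigenvariety. These spaces are equidimensional of the dimension of weight space, and no edge map criterion is assumed.
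\end{abstract}

\maketitle

\section{Introduction}

\subsection{Metaplectic groups}

Let $\bG$ be a simply connected semi-simple group over $\Q$; groups over other number fields are included by restriction of scalars. We fix a metaplectic cover of $\bG$, that is, a topological central extension
\[
 1\to\mu\to\tbG(\A)\to\bG(\A)\to1
\]
with $\mu$ finite, together with a lift $\hat\bG(\Q)$ of the rational points. We also fix an injective character $\varepsilon$ of $\mu$, and put $m=|\mu|$ and $G_v=\bG(\Q_v)$. Tildes denote preimages in the cover and hats denote lifts. A representation is \emph{genuine} if $\mu$ acts by $\varepsilon$. A function is \emph{anti-genuine} if it transforms under $\mu$ by $\varepsilon^{-1}$; such functions act on genuine representations by integration over the linear group.

Hill and Loeffler \cite{HL} say that the cover has \emph{type 1} if it splits over $G_\infty$, and \emph{type 2} otherwise. For covers of type 1 they construct eigenvarieties from completed cohomology. They bound the dimension from above, and they show that classical forms are interpolated provided that Emerton's edge map criterion holds. They verify this criterion in a number of cases in degrees at most $2$.

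A cover of type 2 has no genuine cohomology, so that construction has nothing to start from. This excludes the most familiar examples: the non-trivial double covers of $\mathrm{Sp}_{2n}$, of indefinite special unitary groups, and of the split groups $G_2$, $F_4$, $E_7$ and $E_8$ over $\Q$. In the last four cases there is no Shimura variety either. The aim of this paper is to remove both the type 1 hypothesis and the edge map criterion when $G_\infty$ has discrete series, as it does in all these examples.

\subsection{Forms of discrete series type}

Assume from now on that $G_\infty$ has a compact Cartan subgroup $S$, contained in a maximal compact subgroup $K_\infty$. Let $X^*$ be the character lattice of $S$, and let $W\supset W_K$ be the Weyl groups of $\bG_\C$ and $K_\infty$. Fix any system $\Phi^+$ of positive roots, with half-sum $\rho\in X^*$.

Differentiation identifies the genuine characters of $\tilde S$ with a coset
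\[
 X^*_\varepsilon=\lambda_0+X^*\subset\tfrac1mX^*.
\]
This coset is $X^*$ exactly when the cover has type 1. For dominant $\lambda\in X^*_\varepsilon$, let $\pi_\lambda$ be the genuine discrete series representation of $\tilde G_\infty$ with Harish-Chandra parameter $\lambda+\rho$. We call $\lambda$ \emph{large} if $\langle\lambda,\alpha^\vee\rangle\ge r_0$ for every simple root $\alpha$, where $r_0\geq0$ is a constant depending only on $\bG$, chosen in \S\ref{sect:tf}. For large $\lambda$, we write $M_\lambda$ for the space of smooth vectors in
\[
 \Hom_{\tilde G_\infty}\big(\pi_\lambda,L^2(\hat\bG(\Q)\backslash\tbG(\A))\big).
\]
This is an admissible genuine representation of $\tbG(\A_f)$, realised in cusp forms.

\subsection{Classical points and eigenvarieties}

Fix a prime $p$ at which $\bG$ is quasi-split, and identify $\C$ with $\C_p$. Let $\val$ be the valuation with $\val(p)=1$. Outside \S\ref{sect:classical}, $|\cdot|$ means $p^{-\val(\cdot)}$. Let $\cB$ be a Borel subgroup over $\Q_p$ and $\cT\subset\cB$ a maximal torus, of dimension $d$. We identify $X^*$ with the character lattice of $\cT$ by conjugating $(S,\Phi^+)$ to $(\cT,\cB)$. Write $\scT$, $\scN$ and $\bar\scN$ for the $\Q_p$-points of $\cT$, of the unipotent radical of $\cB$, and of its opposite. The last two lift uniquely to $\tilde G_p$ \cite[\S5]{HL}.

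Let $Z$ be the centre of $\tilde\scT$, which is open of finite index. Put
\[
 Z^+=\{z\in Z:|\alpha(z)|\le1\text{ for all }\alpha\in\Phi^+\},
\]
and define $Z^{++}$ by strict inequalities. We fix $u\in Z^{++}$.

Since $\scT$ is the product of a finite group with copies of $\Z$ and $\Z_p$, it has a continuous character $\omega$ such that $\omega^m$ differs from the algebraic character $m\lambda_0$ by a character of finite order. For $\lambda=\lambda_0+\nu$ with $\nu\in X^*$, let $\lambda_p$ be the character $\omega\nu$ of $\scT$. Our coefficient field $E$ is a sufficiently large finite extension of $\Q_p$.

Fix a tame level $K^p\subset\bG(\A_f^p)$ with a lift $\hat K^p$. Let $\cH$ be any commutative $\cO_E$-subalgebra of the Hecke algebra of $\cO_E$-valued anti-genuine functions at this level, for instance the spherical part. The representations of $Z\times\cH$ to be interpolated are the Jacquet modules
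\[
 J_\lambda=\big(M_\lambda^{\hat K^p}\big)_{\hat\scN}\otimes\delta^{-1}\lambda_p,
 \qquad \delta=|2\rho|.
\]

In \S\ref{sect:jacquet} we choose an open subgroup $\scT_0\cong\Z_p^d$ of $\scT$ and lift it to $Z$. Put $\Lambda=\cO_E[[\scT_0]]$, and let $\cW$ and $\widehat Z$ be the rigid spaces of characters of $\scT_0$ and $Z$. A \emph{classical weight} is a point $\kappa=\lambda_p\psi$ of $\cW$ with $\lambda$ large and $\psi$ of finite order. We write $J_\kappa$ for the $\kappa$-eigenspace of $\scT_0$ in $J_\lambda$; it is finite dimensional. A \emph{classical point} of weight $\kappa$ is a character $x$ of $Z\times\cH$ occurring in $J_\kappa$.

The \emph{slope} of a character $x$ is $\val x(u)$. We call $x$ \emph{ordinary} if its slope is $0$. A character of weight $\kappa$ has \emph{small slope} if its slope is less than
\[
 s(\lambda)=\min_{\alpha\text{ simple}}\langle\lambda+\rho,\alpha^\vee\rangle\val\alpha(u).
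\]
Let $J_\kappa^{\ord}$ and $J_\kappa^{\le s}$ be the sums of the generalized eigenspaces of slope $0$ and of slope at most $s$.

\begin{theorem}\label{thm:ord}
Let the cover be of either type, and let $\Phi^+$ be arbitrary. There is a reduced, finite, torsion-free $\Lambda$-algebra $\TT^{\ord}$, generated by images of $Z$ and $\cH$, whose points above any classical weight $\kappa$ are exactly the ordinary classical points of weight $\kappa$. Moreover $\dim J_\kappa^{\ord}$ is independent of $\kappa$.
\end{theorem}

Thus every ordinary classical point moves in a $d$-dimensional family which is finite and surjective over $\cW$, and all members of the family with classical weight are classical. The theorem is not vacuous: for every cover and every $\Phi^+$, there are infinitely many $p$ such that $\TT^{\ord}\ne0$ at a suitable tame level (Proposition \ref{prop:nonzero}).

\begin{theorem}\label{thm:fs}
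Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the cover has type 1;
\item[(b)] $G_\infty/K_\infty$ is Hermitian, the $\pi_\lambda$ are holomorphic discrete series, and no $\Q$-factor of $\bG$ is compact at infinity.
\end{itemize}
Then there is a reduced rigid space $\Eig$ over $E$, with a morphism to $\widehat Z$ and a homomorphism $\cH\to\cO(\Eig)$, which identify its points with characters of $Z\times\cH$, such that:
\begin{enumerate}
\item $\Eig\to\widehat Z$ is finite, and $\Eig\to\cW$ has discrete fibres;
\item $\Eig$ is equidimensional of dimension $d$;
\item above each classical weight, the points of $\Eig$ of small slope are exactly the classical points of small slope;
\item these points are Zariski dense in $\Eig$.
\end{enumerate}
\end{theorem}

For example, (b) gives an $n$-dimensional eigenvariety for Siegel cusp forms of genus $n$ and half-integral weight, at every prime $p$.

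\subsection{Traces in place of cohomology}

We interpolate traces, without constructing any space of $p$-adic forms. In \S\ref{sect:classical} we express the trace of a suitable Hecke operator on $M_\lambda$ as a finite sum of values of the character of $\pi_\lambda$. Each such value is a sum over $W$, one of whose terms is $p$-adically dominant. In \S\ref{sect:padic} we show that the dominant terms form an element of $\Lambda$. This is enough for Theorem \ref{thm:ord}, which is proved in \S\ref{sect:ord}. For finite slope we need one more input.

\begin{definition}\label{def:uniform}
The \emph{uniform slope condition} holds if, for each $s\geq0$, the dimension of $J_{\kappa}^{\le s}$ is bounded as $\kappa$ runs through the classical weights with $\psi=1$.
\end{definition}

In \S\ref{sect:fs} we show, for any cover and any $\Phi^+$, that this condition implies all the conclusions of Theorem \ref{thm:fs}. In \S\ref{sect:bounds} we prove the condition in cases (a) and (b).

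One would like Theorem \ref{thm:fs} with neither (a) nor (b). We have not proved this: the uniform slope condition is left open for non-holomorphic discrete series on covers of type 2. We also make no claim about weights which are not large, about classical points whose slope is not small, or about groups without discrete series. In these respects our results do not contain those of \cite{HL}.

\subsection{Relation to earlier work}

Our formulation in terms of $\widehat Z$ and Jacquet modules follows \cite{HL}. The earlier interpolation results for type 2 covers known to us concern $\mathrm{SL}_2$; see in particular Koblitz \cite{Kob}, Hida \cite{Hida}, and Ramsey's half-integral weight eigencurve \cite{Ram}.

The idea of extracting $p$-adic information from a trace formula goes back to Koike \cite{Koi}. Mahnkopf \cite{Mah} used it to obtain continuous families on linear groups. Urban \cite{Urb} built equidimensional eigenvarieties for linear groups with discrete series out of families of traces. His traces come from compact operators on overconvergent cohomology, which is not available to us; \S\S\ref{sect:fredholm}--\ref{sect:residues} replace it. Our trace formula is a version, for covers and regular conjugacy classes, of the Lefschetz formulae of \cite{Ar89,GKM}. The slope bound for type 1 covers is the familiar argument of \cite{Bu01}. The bound for holomorphic forms uses the contracting behaviour of Hecke operators at $p$, as do the constructions in integral weight in \cite{AIP,BP}.

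\section{Classical traces on metaplectic groups}\label{sect:classical}

In this section absolute values are archimedean. We use the notation of \cite{Ar78} for reduction theory, and $\|\cdot\|$ is a norm on $G_\infty$ coming from a faithful rational representation. The groups $\tilde G_\infty$, $\tilde G_p$ and $\tbG(\A_f^p)$ commute with one another, because $G_\infty$ is connected and $G_p$ is perfect.

\subsection{Background on discrete series}

Let $\Theta_\lambda$ be the character of $\pi_\lambda$ and $d_\lambda$ its formal degree. Choose a $\tilde K_\infty$-finite unit vector $v_0$, and put
\[
 \phi(g)=d_\lambda\langle\pi_\lambda(g^{-1})v_0,v_0\rangle.
\]
The results recalled here hold for connected semi-simple Lie groups with finite centre. They apply to us because $\tilde G_\infty$ is generated by $\mu$ and its identity component.

\begin{theorem}[Standard facts about discrete series]\label{thm:facts}\mbox{}
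\begin{enumerate}
\item \cite{Mil} Given $b>0$, there is a constant $r_0$ depending only on $G_\infty$ and $b$, such that if all $\langle\lambda,\alpha^\vee\rangle\geq r_0$ for simple $\alpha$, then $\phi$ and all its derivatives are $O(\|g\|^{-b})$.
\item \cite{HC66} We have $\int_N\phi(xny)\,dn=0$ for the unipotent radical $N$ of any proper parabolic subgroup. The regular semi-simple orbital integrals of $|\phi(g)|\,(1+|\log\|g\||)^k$ converge for all $k$.
\item \cite[Theorem 9.1]{Ar76} Let $\bM$ be a standard Levi subgroup over $\Q$, and $A$ the identity component of the real points of its split centre. Let $(Y_\bP)$ be a positive orthogonal set, indexed by the rational parabolic subgroups with Levi factor $\bM$. Let $v(y)$ be the volume of the convex hull of the points $Y_\bP-H_\bP(y)$. Suppose $g\in\tilde G_\infty$ lies over a regular element of a Cartan subgroup $C\supset A$. If $C/A$ is compact, then
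\[
 \int_{A\backslash G_\infty}\phi(y^{-1}gy)\,v(y)\,dy=(-1)^{\dim A}\Theta_\lambda(g^{-1}).
\]
Otherwise the integral of the same function over $C^\circ\backslash G_\infty$ is zero.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:char}
Suppose that the image of $g\in\tilde G_\infty$ is conjugate in $\bG(\C)$ to a regular element $y$ of the complexification of $S$. There are numbers $c_w$, for $w\in W$, such that for every dominant $\lambda=\lambda_0+\nu$ we have
\[
 \Theta_\lambda(g)=\sum_{w\in W}c_w\,\frac{(w\nu)(y)}{\prod_{\alpha>0}\big(1-(w\alpha)(y)^{-1}\big)}.
\]
Each $c_w$ is a $\Z$-linear combination of $m$-th roots of $(mw\lambda_0)(y)$. If $g\in\tilde S$ has image $y$, then $c_w=\pm(w\lambda_0)(g)$ for $w\in W_K$, and $c_w=0$ otherwise.
\end{lemma}

\begin{proof}
This is a rewriting of Harish-Chandra's character formula \cite{HC65}. After conjugation, $g=a\exp X$ with $a\in\tilde S$ and $X$ hyperbolic in the centralizer $\mathfrak z$ of $a$. Conjugate $X$ within $\mathfrak z_\C$ to $X'\in(\operatorname{Lie}S)_\C$. We may take $y=\bar a\exp X'$, where $\bar a\in S$ is the image of $a$. The formula expresses $\rho(y)\prod_{\alpha>0}(1-\alpha(y)^{-1})\,\Theta_\lambda(g)$ as a linear combination of the terms
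\[
 \big(w_1(\lambda+\rho)\big)(a)\;e^{w_2w_1(\lambda+\rho)(X')},\qquad w_1\in W_K,\quad w_2\in W(\mathfrak z_\C).
\]
The coefficients are, up to sign, the discrete series constants of $\mathfrak z$. They depend on $\lambda$ only through the chamber $\Phi^+$, and they are integers \cite{Herb,GKM}. Put $w=w_2w_1$. As $w_2$ fixes $\bar a$, the displayed term is the product of $(w(\nu+\rho))(y)$ with $(w_1\lambda_0)(a)e^{w\lambda_0(X')}$. The latter is an $m$-th root of $(mw\lambda_0)(y)$. The result follows from the anti-invariance of the Weyl denominator. The last assertion is the usual formula on $\tilde S$.
\end{proof}

\subsection{A trace formula}\label{sect:tf}

Let $K_f=K^pK_p$ with $K_p$ torsion-free, and give $K_f$ volume $1$. Let $f$ be a locally constant, compactly supported, anti-genuine function on $\tbG(\A_f)$, invariant under conjugation by $K_f$. Assume that every element of its support is regular semi-simple at $p$.

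For $\gamma\in\bG(\Q)$, factor its lift as $\hat\gamma=\gamma_\infty\gamma_f$ with $\gamma_\infty\in\tilde G_\infty$ and $\gamma_f\in\tbG(\A_f)$. Consider the pairs
\[
 (\gamma,x)\in\bG(\Q)\times\bG(\A_f)/K_f\quad\text{with}\quad f(x^{-1}\gamma_fx)\ne0.
\]
The group $\bG(\Q)$ acts on them by $\beta(\gamma,x)=(\beta\gamma\beta^{-1},\beta x)$. Call a pair \emph{relevant} if its stabilizer is trivial. Let $a(\gamma)$ be the $\Q$-rank of the centralizer of $\gamma$.

\begin{proposition}\label{prop:tf}
There are finitely many orbits of relevant pairs. For large $\lambda$,
\[
 \tr(f\mid M_\lambda)=\sum_{(\gamma,x)}(-1)^{a(\gamma)}f(x^{-1}\gamma_fx)\,\Theta_\lambda(\gamma_\infty^{-1}),
\]
where the sum is over these orbits.
\end{proposition}

\begin{proof}
\emph{Step 1: finiteness.} The centralizer $\bC$ of $\gamma$ is a maximal torus. Put $C=\bC(\R)$, and let $A$ be the identity component of the real points of its maximal $\Q$-split subtorus. The stabilizer $\Gamma$ of $(\gamma,x)$ is torsion-free and embeds as a cocompact lattice in $C/A$. Hence the pair is relevant if and only if $C/A$ is compact.

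In that case $\chi\bar\chi$ is defined over $\Q$ for every character $\chi$ of $\bC$. If $\chi$ is a weight of a faithful representation, then $|\chi(\gamma)|^2$ is therefore a rational number, with numerator and denominator bounded in terms of a compact set containing the support of $f$. So the eigenvalues of $\gamma$ are bounded at every place, and only finitely many geometric conjugacy classes occur. By \cite[Theorem 6.9]{BHC}, each geometric class gives finitely many orbits of pairs, relevant or not.

\emph{Step 2: convergence.} The function $\phi$ acts on genuine $L^2$-functions as the orthogonal projection onto the closure of $M_\lambda\otimes v_0$. By Theorem \ref{thm:facts}(2) this space is cuspidal, and it is finite dimensional at each level \cite[I.2]{MW}. Thus, with $\varphi=\phi\otimes f$,
\[
 \tr(f\mid M_\lambda)=\int_{\bG(\Q)\backslash\bG(\A)}\sum_{\mathfrak o}k_{\mathfrak o}(g)\,dg,
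 \qquad k_{\mathfrak o}(g)=\sum_{\gamma\in\mathfrak o}\varphi(g^{-1}\hat\gamma g).
\]
Here two elements of $\bG(\Q)$ lie in the same class $\mathfrak o$ if their semi-simple parts are geometrically conjugate. We claim that $\sum_{\mathfrak o}|k_{\mathfrak o}|$ is bounded. This is clear if $\bG$ is anisotropic.

Let $g=ag_0$ lie in a Siegel set. Here $g_0$ is in a fixed compact set, and $a$ is in the split component of the minimal parabolic subgroup, with $\alpha(a)$ bounded below for all simple $\Q$-roots $\alpha$. Let $\bP_\alpha=\bM_\alpha\bN_\alpha$ be the maximal parabolic subgroup attached to $\alpha$. There is $c_1>0$, depending only on $\bG$, such that
\begin{equation}\label{eq:displace}
 \|g_\infty^{-1}\gamma g_\infty\|\gg\alpha(a)^{c_1}
 \quad\text{if }\gamma\notin\bP_\alpha(\Q)\text{ and }f(g_f^{-1}\gamma_fg_f)\neq0.
\end{equation}
Indeed, let $e$ span the top exterior power of $\operatorname{Lie}\bN_\alpha$. Then $\gamma e$ has bounded denominators and is not a multiple of $e$. It therefore has a component of size $\gg1$ whose weight is below that of $e$ by $\alpha$ plus a sum of simple roots. Hence $\|a^{-1}\gamma ae\|\gg\alpha(a)$.

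Choose $\alpha$ so that $L=\alpha(a)$ is maximal. For $b_0$ and $c_2$ depending only on $\bG$, the sum of $\|a^{-1}\gamma a\|^{-b_0}$ over the $\gamma$ with given denominator is $O(L^{c_2})$. We fix $r_0$ so that Theorem \ref{thm:facts}(1) holds with $b=b_0+c_2/c_1$. By \eqref{eq:displace}, the terms with $\gamma\notin\bP_\alpha(\Q)$ then have bounded absolute sum.

Each coset $\beta\bN_\alpha(\Q)$ with $\beta\in\bM_\alpha(\Q)$ lies in a single $\mathfrak o$. So the other terms contribute at most $\sum_\beta|\varphi_\beta(1)|$, where
\[
 \varphi_\beta(n)=\sum_{\nu\in\bN_\alpha(\Q)}\varphi(g^{-1}\hat\beta\hat\nu ng),\qquad n\in\hat\bN_\alpha(\A).
\]
This is a function on a fixed compact connected nilmanifold, and it has mean zero by Theorem \ref{thm:facts}(2). Its derivatives along invariant vector fields also have mean zero. Hence, for every $j$, it is bounded by a constant times the supremum of its derivatives of order exactly $j$. Each differentiation gains a factor $O(L^{-1})$ from $\Ad(a^{-1})$. Therefore $\sum_\beta|\varphi_\beta(1)|\ll_jL^{c_2-j}$, and the claim follows.

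\emph{Step 3: a single class.} It remains to integrate one $k_{\mathfrak o}$. Let $T$ tend to infinity along a ray inside the positive chamber. To a maximal rational parabolic subgroup $\beta^{-1}\bP_\alpha\beta$, attach the inequality $\varpi_\alpha(H_0(\beta g)-T)\le0$. Let $F(g,T)$ be the characteristic function of the set where all these inequalities hold. It has compact support modulo $\bG(\Q)$ and tends to $1$ pointwise. Unfolding gives
\[
 \int F(g,T)k_{\mathfrak o}(g)\,dg
 =\sum_{(\gamma,x)}f(x^{-1}\gamma_fx)\int_{\Gamma\backslash G_\infty}F(yx,T)\,\phi(y^{-1}\gamma_\infty y)\,dy,
\]
a finite sum over all orbits of pairs with $\gamma\in\mathfrak o$.

Fix a pair. We may assume that the centralizer $\bM$ of $A$ is standard. Define $F_\gamma\ge F$ by imposing only the inequalities attached to parabolic subgroups containing $\gamma$, or equivalently containing $\bM$. Then $a\mapsto F_\gamma(ayx,T)$ is the characteristic function on $A$ of a convex hull as in Theorem \ref{thm:facts}(3), with $(Y_\bP)$ depending only on $T$ and $x$. If we replace $F$ by $F_\gamma$, the integral therefore becomes $(-1)^{a(\gamma)}\Theta_\lambda(\gamma_\infty^{-1})$ for a relevant pair, and $0$ otherwise.

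To justify the replacement, suppose that $F(yx,T)=0$. Arthur's partition lemma (\cite[Lemma 6.4]{Ar78}; see also \cite[\S2.1]{FL}) gives $\beta$ and $\alpha$ such that $\beta yx$ lies in a fixed Siegel set, and both $\alpha$ and $\varpi_\alpha$ are positive on $H_0(\beta yx)-T$. Suppose also that $\|y^{-1}\gamma y\|\le e^{c\|T\|}$, for a small constant $c>0$. For large $T$, \eqref{eq:displace} forces $\gamma\in\beta^{-1}\bP_\alpha\beta$, so $F_\gamma(yx,T)=0$.

Thus $F$ and $F_\gamma$ differ only where $\log\|y^{-1}\gamma y\|>c\|T\|$. There we have $v(y)\ll(\log\|y^{-1}\gamma y\|)^{\dim A}$, because the coset $Cy$ has a representative of norm polynomially bounded in $\|y^{-1}\gamma y\|$. By Theorem \ref{thm:facts}(2), the error is bounded by the tail of a convergent integral, and tends to $0$.
\end{proof}

\section{The $p$-adic trace}\label{sect:padic}

\subsection{Traces on Jacquet modules}\label{sect:jacquet}

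Take $E$ to split $\cT$, and choose a Chevalley model of $\bG$ over $\cO_E$ adapted to $(\cT,\cB)$. Fix $e\ge1$, with $e\ge2$ if $p=2$. For $n\ge0$, let $I_n\subset G_p$ be the group of elements congruent to $1$ modulo $p^{e+n}$, and put $I=I_0$. These groups are torsion-free and normal in $I$, with Iwahori decompositions $I_n=\bar\scN_n\scT_n\scN_n$.

We take $e$ so large that $I$ has a lift which agrees with the lifts of $\scN$ and $\bar\scN$, and which takes $\scT_0$ into $Z$. This is automatic if $p\nmid m$. We identify $I$ with its lift and give it volume $1$. For $z\in Z^{+}$, write $U_z$ for the operator $\sum_{y\in\scN_n/z\scN_nz^{-1}}yz$ on $I_n$-invariants.

The next lemma is a form of Casselman's character identity \cite{Cas}.

\begin{lemma}\label{lem:jacquet}
Let $z\in Z^{++}$. Every element of $IzI$ is $I$-conjugate to $zt$ for a unique $t\in\scT_0$. For a character $\psi$ of $\scT_0$ of finite order, let $f_{z,\psi}$ be the anti-genuine function supported on $\mu IzI$ whose value at such an element is $\psi(t)^{-1}$. If $V$ is a genuine admissible representation of $\tilde G_p$ and $h$ is an endomorphism of this representation, then
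\[
 \tr(hf_{z,\psi}\mid V)=\delta(z)^{-1}\tr\big(hz\mid V_{\hat\scN}[\psi]\big).
\]
\end{lemma}

\begin{proof}
The two lifts of $\bar\scN_0\scT_0\,z\scN_0z^{-1}$ given by $I$ and $zIz^{-1}$ agree. Hence $IzI$ maps injectively to $G_p$, and we may compute there. Consider the map
\[
 I_n/\scT_n\times z\scT_n\to I_nzI_n,\qquad(k,z')\mapsto kz'k^{-1}.
\]
It is injective, since an element conjugating one strictly dominant element of $\scT$ to another lies in $\scT$. Its Jacobian is $\delta(z)^{-1}=[I_nzI_n:I_n]$. So its image is compact and of full measure, and the map is a homeomorphism.

Taking $n=0$ gives the first assertion. It also follows that, for $z'\in z\scT_0$, the set of $I$-conjugates of $z'\scT_n$ is a disjoint union of $[I:I_n\scT_0]$ conjugates of $I_nz'I_n$. Choose $n$ with $\psi$ trivial on $\scT_n$. As $\vol(I_n)=[I:I_n]^{-1}$, we get
\[
 \tr(hf_{z,\psi}\mid V)=\frac1{[\scT_0:\scT_n]}\sum_{t\in\scT_0/\scT_n}\psi(t)^{-1}\tr(hU_{zt}\mid V^{I_n}).
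\]
By Jacquet's lemma, $V^{I_n}\to(V_{\hat\scN})^{\scT_n}$ is surjective. This map carries $U_{zt}$ to $\delta(z)^{-1}zt$, and $U_{zt}$ is nilpotent on its kernel. The usual proofs of these facts apply to covers; compare \cite[\S5.3]{HL}. The formula follows.
\end{proof}

\subsection{Interpolation of traces}

Let $\TT=\cH[Z^+]$ be the monoid algebra. It acts on every $J_\kappa$.

\begin{theorem}\label{thm:trace}
There is an $\cO_E$-linear map $\Tr:u\TT\to\Lambda$, commuting with multiplication by $\scT_0$, such that
\[
 \big|\tr(hu^j\mid J_\kappa)-\kappa(\Tr(hu^j))\big|\le p^{-j\,s(\lambda)}
\]
for all $h\in\TT$, all $j\ge1$ and all classical weights $\kappa=\lambda_p\psi$.
\end{theorem}

\begin{proof}
It is enough to treat elements $hz$ with $h\in\cH$ and $z\in u^jZ^+$. Apply Proposition \ref{prop:tf} to $f=h\otimes f_{z,\psi}$, with $K_p=I$. The relevant pairs do not depend on $\kappa$. For each one, write $\hat\gamma=\gamma_\infty\gamma_p\gamma^p$ in such a way that $x_p^{-1}\gamma_px_p\in IzI$. This element is conjugate to $zt$, where $t\in\scT_0$ depends on the pair. Put $h_{\gamma,x}=(-1)^{a(\gamma)}h(x^{-1}\gamma^px)\in\cO_E$.

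We use Lemma \ref{lem:jacquet}, and then Lemma \ref{lem:char} with $g=\gamma_\infty^{-1}$ and $y=(zt)^{-1}$. This gives
\begin{equation}\label{eq:expand}
 \tr(hz\mid J_\kappa)=\sum_{(\gamma,x)}h_{\gamma,x}\,\kappa(t)^{-1}\sum_{w\in W}
 \frac{c_w\,\lambda_p(zt)\,(w\nu)(zt)^{-1}}{\prod_{\alpha>0}\big(1-(w\alpha)(zt)\big)}.
\end{equation}
In the inner sum, the term $w=1$ does not depend on $\kappa$. We define
\begin{equation}\label{eq:Tr}
 \Tr(hz)=\sum_{(\gamma,x)}h_{\gamma,x}\,\frac{c_1\,\omega(zt)}{\prod_{\alpha>0}(1-\alpha(zt))}\,[t^{-1}].
\end{equation}
The denominators are units. By Lemma \ref{lem:char}, $c_1\omega(zt)$ is a $\Z$-linear combination of roots of unity of bounded order, which we may assume lie in $E$. Hence $\Tr(hz)\in\cO_E[\scT_0]$. Replacing $z$ by $zt'$ with $t'\in\scT_0$ multiplies \eqref{eq:Tr} by $[t']$.

Now let $w\ne1$. The denominator of the $w$-term in \eqref{eq:expand} has absolute value $|(w\rho-\rho)(z)|$. Extend $\xi\mapsto\val\xi(z)$ linearly to $X^*\otimes\Q$. Then that term has valuation at least
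\[
 \val\big(\lambda+\rho-w(\lambda+\rho)\big)(z).
\]
If a reduced word for $w$ begins with the reflection in $\alpha$, then $\lambda+\rho-w(\lambda+\rho)$ is $\langle\lambda+\rho,\alpha^\vee\rangle\alpha$ plus a non-negative combination of positive roots. So the valuation is at least $j\,s(\lambda)$.
\end{proof}

\begin{corollary}\label{cor:integral}
If $x$ is a classical point, then $|x(h)|\le1$ for all $h\in\TT$.
\end{corollary}

\begin{proof}
For each $k$, all positive powers of $h^ku$ have integral trace on $J_\kappa$. The generating series of these traces thus has no pole in the open unit disc, so $|x(h)^kx(u)|\le1$. As $x(u)\ne0$, we conclude by letting $k\to\infty$.
\end{proof}

Every element of $Z^+$ divides a power of any element of $Z^{++}$. The corollary therefore shows that being ordinary does not depend on the choice of $u$.

\subsection{Pseudocharacters}

Let $A$ be $\Lambda$, or the ring of functions on a connected affinoid open subset of $\cW$. Given an $\cO_E$-linear map $\tau:\TT\to A$, extend it $A$-linearly and put
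\[
 B(\tau)=(A\otimes\TT)\big/\{b:\tau(bb')=0\text{ for all }b'\}.
\]
We recall from \cite{Tay,Rou} the following fact. Over an algebraically closed field of characteristic zero, a linear form $\tau$ on a commutative algebra is a sum of $n$ characters if and only if $\tau(1)=n$ and the Frobenius identity of degree $n$ holds. This identity is the polarization of the statement that, for every $h$, the coefficient of $Y^{n+1}$ in $\exp(-\sum_k\tau(h^k)Y^k/k)$ is zero.

\begin{lemma}\label{lem:pseudo}
Suppose that $\kappa\circ\tau$ is a sum of $n$ characters for a Zariski dense set of points $\kappa:A\to\C_p$. Then $B(\tau)$ is reduced, finite and torsion-free over $A$. For every $\kappa$, the form $\kappa\circ\tau$ is a sum of $n$ characters, and these are exactly the points of $B(\tau)$ above $\kappa$.
\end{lemma}

\begin{proof}
The Frobenius identity holds for $\tau$ by density. Hence $\tau=x_1+\dots+x_n$, with characters $x_i$ taking values in an algebraic closure of the fraction field of $A$. By linear independence of characters, $B=B(\tau)$ is the image of $(x_1,\dots,x_n)$. It is thus reduced and torsion-free, of rank at most $n$. If $b_1,\dots,b_r$ span it generically, then $b\mapsto(\tau(bb_i))_i$ embeds $B$ in $A^r$. So $B$ is finite.

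Let $A'$ be the finite $A$-algebra generated by the values of the $x_i$. For any extension $\kappa'$ of $\kappa$ to $A'$, we have $\kappa\circ\tau=\sum_i\kappa'\circ x_i$, and each summand is a point of $B$. Conversely, any point of $B$ extends along the finite injection $B\to(A')^n$, so it is of the form $\kappa'\circ x_i$.
\end{proof}

\section{The ordinary eigenvariety}\label{sect:ord}

\subsection{Construction}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
Let $h\in\TT$. Theorem \ref{thm:trace} and Corollary \ref{cor:integral} show that, for each classical weight $\kappa$,
\[
 \lim_{j\to\infty}\kappa\big(\Tr(hu^{j!})\big)=\tr(h\mid J_\kappa^{\ord}).
\]
The ring $\Lambda$ is compact, and classical weights separate its elements. Hence $\Tr(hu^{j!})$ converges to some $\tau(h)\in\Lambda$, and $\kappa(\tau(h))=\tr(h\mid J_\kappa^{\ord})$.

We show that $\tau(1)$ is constant. Twist it by $\lambda_p$ for one large $\lambda$, and push it forward along a surjection $\scT_0\to\Z_p$. We obtain $g\in\cO_E[[w]]$ with $g(\zeta-1)\in\Z$ for all $p$-power roots of unity $\zeta$. If $g$ were not constant, Weierstrass preparation would give
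\[
 \val\big(g(\zeta-1)-g(0)\big)=a+b\val(\zeta-1)
\]
for $\zeta$ of large order, with $a$ fixed and $b\ge1$. These numbers cannot all be integers. Every $\psi$ factors through such a surjection, so $\tau(1)$ has the same value at all the weights $\lambda_p\psi$. Hence it is a constant $n$, and $\dim J_\kappa^{\ord}=n$ for all classical $\kappa$.

Put $\TT^{\ord}=B(\tau)$. Lemma \ref{lem:pseudo} gives its ring-theoretic properties and identifies its points. Since $\tau(hu^{j!})\to\tau(h)$ for all $h$, we have $u^{j!}\to1$ in $\TT^{\ord}$. Hence $u$, and so every element of $Z^+$, is a unit. The map on $Z^+$ therefore extends to $Z$.
\end{proof}

\subsection{Non-vanishing of the ordinary part}

\begin{proposition}\label{prop:nonzero}
There is a number field $F$ such that, for all but finitely many primes $p$ which split completely in $F$, there is a tame level with $\TT^{\ord}\ne0$.
\end{proposition}

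\begin{proof}
Choose a maximal torus $\bC$ over $\Q$ with $\bC(\R)$ compact, and let $F$ be its splitting field. Write $C_\ell=\bC(\Q_\ell)$, and $C_\ell^c$ for its maximal compact subgroup. Let $N_\bC$ be the order of the Tate--Shafarevich group of $\bC$. Suppose that $p$ splits in $F$, and divides neither $2mN_\bC$, nor the class number of $\bC$, nor the pro-order of $C_2^c$. We may take $S=\bC(\R)$, $\cT=\bC$ and $e=1$, with $\cB$ the Borel subgroup given by $\Phi^+$.

By finiteness of the class number, there is $\gamma_1\in\bC(\Q)$ which is strictly dominant at $p$ and lies in $C_\ell^c$ for all $\ell\ne p$. Put $\gamma=\gamma_1^m$. The $m$-th power of a lift of an element does not depend on the lift. So $\gamma$ has canonical lifts $\gamma_\infty$, $\gamma_p$ and $\gamma^p$. Their product is $\hat\gamma$, and they commute with the preimage of $\bC(\A)$. We take $u=\gamma_p$.

Let $\Sigma\ni2$ be a sufficiently large finite set of primes other than $p$. For $\ell\notin\Sigma\cup\{p\}$, let $K_\ell\supset C_\ell^c$ be the hyperspecial subgroup given by an integral model of $\bG$, with $\gamma$ regular modulo $\ell$. For $\ell\in\Sigma$ and large $n$, put
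\[
 K_\ell=A_\ell\exp(\ell^nL_\ell).
\]
Here $A_\ell$ is the finite Sylow $p$-subgroup of $C_\ell^c$, and $L_\ell$ is a $C_\ell^c$-stable lattice compatible with the decomposition $\mathfrak g=\mathfrak c\oplus[\mathfrak c,\mathfrak g]$ of the Lie algebra.

For large $\Sigma$ and $n$, the subgroup of $K^p=\prod K_\ell$ obtained by omitting the $A_\ell$ has a lift normalized by $\prod_{\ell\neq p} C_\ell^c$, contained in a lifted open subgroup independent of $n$. As $p\nmid m$, this extends uniquely to a lift $\hat K^p$. Let $h$ be the anti-genuine function which equals $1$ on $\gamma^p\hat K^p$ and vanishes outside $\mu\gamma^p\hat K^p$. Since $J_\kappa^{\ord}$ does not depend on $\cH$, we may suppose that $h$ generates $\cH$. We shall show that $\Tr(hu)$ is a unit.

Consider a pair $(\gamma',x)$ contributing to \eqref{eq:Tr}. By Step 1 of Proposition \ref{prop:tf}, $\gamma'$ lies in a finite set of geometric classes independent of $n$. Since $A_2=1$, only the class of $\gamma$ remains when $n$ is large. We check that $\gamma'$ is conjugate to $\gamma$ at every place.
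\begin{itemize}
\item At $p$ this follows from Lemma \ref{lem:jacquet}, and we have $t=1$.
\item At $\ell\notin\Sigma\cup\{p\}$, the element $x_\ell^{-1}\gamma'x_\ell$ is $K_\ell$-conjugate to $\gamma$ by \cite[Proposition 7.1]{Kot}.
\item At $\ell\in\Sigma$, no $\gamma a$ with $1\ne a\in A_\ell$ is geometrically conjugate to $\gamma$, because all powers of $\gamma$ are regular. For large $n$, it follows that $x_\ell^{-1}\gamma'x_\ell$ is a conjugate of $\gamma$ by an element close to $1$.
\item At infinity it follows from $c_1\ne0$ and the last assertion of Lemma \ref{lem:char}.
\end{itemize}
By the Hasse principle for $\bG$, there are $N_\bC$ such rational classes. Each $\gamma'$ is the $m$-th power of the corresponding conjugate of $\gamma_1$, which is rational. So its canonical lifts are conjugate to those of $\gamma$, and have product $\hat\gamma'$. With these lifts, the list above shows that $h_{\gamma',x}=1$. Hence all the contributing terms of \eqref{eq:Tr} are equal to one and the same unit.

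It remains to count the $x$ for a given $\gamma'$. Give $K_\ell$ and $K_\ell\cap C_\ell$ volume $1$. The number is
\[
 \#\big(\bC(\Q)\backslash\bC(\A_f)/(K^pI\cap\bC(\A_f))\big)\cdot
 \prod_{\ell\in\Sigma}\vol\{y\in C_\ell\backslash G_\ell:y^{-1}\gamma y\in\gamma K_\ell\}.
\]
The first factor is prime to $p$, by the choice of $p$, of $e$ and of the $A_\ell$. By the inverse function theorem, for large $n$ the factor at $\ell$ is $|\det(1-\Ad\gamma\mid\mathfrak g/\mathfrak c)|_\ell^{-1}$, which is a power of $\ell$.

Thus $\Tr(hu)$ is a unit, and so is $\tr(hu\mid J_\kappa)$ by Theorem \ref{thm:trace}. By Corollary \ref{cor:integral}, some classical point of weight $\kappa$ is ordinary.
\end{proof}

\section{The finite slope eigenvariety}\label{sect:fs}

Throughout this section we assume the uniform slope condition.

\subsection{Fredholm series}\label{sect:fredholm}

\begin{lemma}\label{lem:spread}
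For every affinoid $\Omega\subset\cW$ there is $\vartheta>0$ with the following property. If $a\in\Lambda\otimes\cO_{\C_p}$ satisfies $|a(\lambda_p)|\le\eta\le1$ for all $\lambda\in X^*_\varepsilon$, then $|a|\le\eta^\vartheta$ on $\Omega$.
\end{lemma}

\begin{proof}
After twisting by $\omega$, the hypothesis concerns the characters $\nu\in X^*$. Let $\nu_1,\dots,\nu_d$ be a basis of $X^*$. For large $b$, the map $y\mapsto\prod\nu_i^{p^by_i}$ is an open immersion of the closed unit polydisc into $\cW$. The pull-back $g$ of $a$ has integral coefficients, and $|g|\le\eta$ on $p\Z^d$. Expand it in multi-index notation as
\[
 g(y)=\sum_{k}g_k\prod_{i=1}^d\ \prod_{0\le j<k_i}(y_i-jp).
\]
We have $|g_k|\le1$. As $p^{|k|}k!\,g_k$ is an iterated difference of values of $g$ on $p\Z^d$, we also have $|g_k|\le\eta p^{2|k|}$. Hence $|g_k|\le\eta^{1/2}p^{|k|}$, and $|g|\le\eta^{1/2}$ on the polydisc of radius $1/p$.

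So $|a|\le\eta^{1/2}$ on a polydisc of some fixed radius $r<1$ about the origin of $\cW$. For $0<\theta<1$, the Taylor coefficients of $a$ then satisfy
\[
 |a_k|\le\min(1,\eta^{1/2}r^{-|k|})\le\eta^{\theta/2}r^{-\theta|k|}.
\]
Thus $|a|\le\eta^{\theta/2}$ on the polydisc of radius $r^\theta$, which contains $\Omega$ for small $\theta$.
\end{proof}

\begin{proposition}\label{prop:entire}
For every $h\in\TT\otimes\C_p$, the series
\[
 D_h(X,Y)=\exp\Big(-\sum_{j\ge1}\frac1j\Tr\big(u^j(X+hY)^j\big)\Big)
\]
converges on the product of $\cW$ with the affine plane.
\end{proposition}

\begin{proof}
By scaling we may assume that $h\in\TT\otimes\cO_{\C_p}$. Let $a_n$ be the part of $D_h$ of degree $n$, evaluated at any $X,Y\in\cO_{\C_p}$. Then $n!\,a_n\in\Lambda\otimes\cO_{\C_p}$.

Let $\lambda\in X^*_\varepsilon$, and let $\kappa_i$ be the weight $(\lambda+p^i\rho)_p$. These weights are eventually classical and tend to $\lambda_p$, while $s(\lambda+p^i\rho)\to\infty$. By Theorem \ref{thm:trace}, $(-1)^na_n(\lambda_p)$ is the limit of the $n$-th elementary symmetric functions of the eigenvalues of $u(X+hY)$ on $J_{\kappa_i}$.

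By Corollary \ref{cor:integral}, the eigenvalue at a classical point $x$ has absolute value at most $|x(u)|$. Let $n(s)$ be the bound in Definition \ref{def:uniform}. Then $|a_n(\lambda_p)|\le p^{-s(n-n(s))}$ for $n\ge n(s)$. By Lemma \ref{lem:spread},
\[
 |a_n|\le p^{\,n-\vartheta s(n-n(s))}\quad\text{on }\Omega,
\]
uniformly in $X$ and $Y$. Since $s$ is arbitrary, the result follows.
\end{proof}

Put $P(X)=D_h(X,0)$ and $R_h(X)=\sum_{j\ge0}\Tr(hu^{j+1})X^j$. The binomial theorem gives
\begin{equation}\label{eq:D}
 D_h(X,Y)=P(X)\exp\Big(-\sum_{k\ge1}\frac{Y^k}{k!}\,\frac{d^{k-1}}{dX^{k-1}}R_{h^k}(X)\Big).
\end{equation}
In particular $P$ and $PR_h$ are entire in $X$.

\subsection{Residues}\label{sect:residues}

In the next lemma, all these series are specialized at an arbitrary point $\kappa\in\cW(\C_p)$.

\begin{lemma}\label{lem:residue}
Let $\beta^{-1}$ be a zero of $P$ of order $n$. Every $R_h$ has at most a simple pole there. If its polar part is written as $\tau_\beta(h)/(\beta^{-1}-X)$, then $\tau_\beta$ is a sum of $n$ characters of $\TT$, each of which takes $u$ to $\beta$.
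\end{lemma}

\begin{proof}
Put $\xi=\beta^{-1}-X$. Suppose first that $h$ is such that all the $R_{h^k}$, for $k\ge1$, have at most simple poles at $\xi=0$. By \eqref{eq:D}, as $\xi\to0$ we have
\begin{equation}\label{eq:limit}
 \frac{D_h(X,\xi Y)}{P(X)}\longrightarrow\exp\Big(-\sum_{k\ge1}\tau_\beta(h^k)\frac{Y^k}k\Big),
\end{equation}
coefficientwise in $Y$. The coefficient of $Y^k$ on the left is $\xi^k/P$ times an entire function. Hence the right hand side is a polynomial of degree at most $n$.

Let $r\le n$ be the largest order of the pole of any $R_h$, attained by $h_0$. The identity
\[
 XR_{(u-\beta)h}(X)=(1-\beta X)R_h(X)-R_h(0)
\]
shows that multiplying $h$ by $u-\beta$ lowers the order of a pole by exactly one, and creates no new pole. Suppose that $r\ge2$, and put $h=(u-\beta)^{r-1}h_0$. Then $R_h$ has a simple pole, while $R_{h^k}$ has none for $k\ge2$. By \eqref{eq:limit}, $\exp(-\tau_\beta(h)Y)$ is a polynomial with $\tau_\beta(h)\ne0$. This is absurd.

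So $r\le1$, and \eqref{eq:limit} gives the Frobenius identity for $\tau_\beta$. We have $\tau_\beta(1)=n$ because $R_1=-P'/P$. Finally, $\tau_\beta((u-\beta)h)=0$ for all $h$, which gives the last assertion.
\end{proof}

\subsection{Gluing}

\begin{theorem}\label{thm:machine}
For any cover and any $\Phi^+$, the uniform slope condition implies the conclusions of Theorem \ref{thm:fs}.
\end{theorem}

\begin{proof}
Let $\mathcal Z\subset\cW\times\mathbb G_m$ be the zero locus of $P$. By \cite[Theorem 4.6]{Bu07}, it is admissibly covered by the affinoids $\{Q=0\}$ of the following kind. The base $\Omega\subset\cW$ is a connected affinoid, and $P=QQ'$ over $\Omega$. Here $Q$ is a polynomial with constant term $1$ and unit leading coefficient, and $Q'$ is entire and coprime to $Q$.

For $h\in\TT$, write $PR_h\equiv q_hQ'\pmod Q$ with $\deg q_h<\deg Q$, and put
\[
 \tau_Q(h)=-\lim_{X\to\infty}Xq_h(X)/Q(X)\in\cO(\Omega).
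\]
At each point of $\Omega$, this is the sum of the $\tau_\beta(h)$ over the zeros $\beta^{-1}$ of $Q$. By Lemmas \ref{lem:residue} and \ref{lem:pseudo}, $B(\tau_Q)$ is reduced, finite and torsion-free over $\cO(\Omega)$, and its points are the characters occurring in the $\tau_\beta$. The reciprocal polynomial of $Q$ vanishes at $u$ in $B(\tau_Q)$. So $u$ is a unit, and $X\mapsto u^{-1}$ makes $B(\tau_Q)$ a finite algebra over $\cO(\Omega)[X]/(Q)$.

The formation of $B(\tau_Q)$ commutes with shrinking $\Omega$, since the pairing $\tau_Q(bb')$ remains non-degenerate after flat base change. A coprime factorization $Q=Q_1Q_2$ gives $B(\tau_Q)=B(\tau_{Q_1})\times B(\tau_{Q_2})$. Hence, as in \cite[\S5]{Bu07}, these algebras glue to a coherent sheaf of algebras on $\mathcal Z$. We define $\Eig$ to be its relative spectrum.

Every element of $Z^+$ divides a power of $u$, and $\scT_0$ acts by the universal character. We therefore have a map $\Eig\to\widehat Z$. It is finite, because the finite map $\Eig\to\cW\times\mathbb G_m$ factors through it and $\widehat Z$ is separated. The fibres over $\cW$ are discrete because those of $\mathcal Z$ are. This proves (1), and (2) follows from torsion-freeness.

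Let $\kappa=\lambda_p\psi$ be classical. By Theorem \ref{thm:trace}, the function
\[
 R_h(X)-\tr\big(hu(1-uX)^{-1}\mid J_\kappa\big)
\]
is analytic for $|X|<p^{s(\lambda)}$. So if $\val\beta<s(\lambda)$, then $\tau_\beta$ is the trace on the generalized $\beta$-eigenspace of $u$ in $J_\kappa$. (Here $\tau_\beta=0$ if $P(\beta^{-1})\neq0$.) This proves (3).

An irreducible component of $\Eig$ maps onto an irreducible component of $\mathcal Z$. The latter is a Fredholm hypersurface \cite[\S4.2]{Con}, so its image in $\cW$ is non-empty and Zariski open. This image contains a classical weight $\kappa$. Choose a chart $(\Omega,Q)$ containing a point of our component above $\kappa$. Slopes are bounded on this chart. For large $i$, the weights $\kappa\nu^{p^i}$ with $\nu\in X^*$ strictly dominant are Zariski dense in $\Omega$, and all points of the chart above them have small slope. Now (4) follows from (3) and torsion-freeness.
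\end{proof}

\section{Bounds on slopes}\label{sect:bounds}

To prove Theorem \ref{thm:fs}, it remains to check the uniform slope condition in cases (a) and (b). Put $M^0_\lambda=M_\lambda^{\hat K^pI}$. When $\psi=1$, the space $J_\kappa$ is a quotient of $M_\lambda^0$, and the action of $u$ is induced by $\lambda_p(u)U_u$. So it suffices to bound the number of eigenvalues of this operator of valuation at most $s$.

\subsection{Some linear algebra}

Call a family of operators between normed $\C_p$-vector spaces \emph{uniformly compact} if it satisfies two conditions. First, the norms are bounded by some $c\geq1$. Second, for each $\eta>0$ there is an $r$ such that every operator has norm at most $\eta$ on a subspace of codimension at most $r$.

\begin{lemma}\label{lem:linear}
In a uniformly compact family of endomorphisms of finite dimensional spaces, the number of eigenvalues of valuation at most $s$ is bounded.
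\end{lemma}

\begin{proof}
Take $\eta<p^{-s}$. Suppose that $U$ has $n\ge r$ such eigenvalues. Using almost orthogonal bases adapted to the subspace, we get
\[
 p^{-sn}\le\|{\textstyle\bigwedge^n}U\|\le c^r\eta^{n-r}.
\]
This bounds $n$.
\end{proof}

\subsection{Covers of type 1}

\begin{proposition}
The uniform slope condition holds for covers of type 1.
\end{proposition}

\begin{proof}
Here $\lambda\in X^*$ and $|\lambda_p(u)|=|\lambda(u)|$. Let $V_\lambda$ be the dual of the irreducible representation of highest weight $\lambda$. Then $\pi_\lambda\otimes V_\lambda$ has non-zero $(\mathfrak g,K_\infty)$-cohomology in the middle degree $q$. By Borel's injectivity theorem for cuspidal cohomology \cite{Bor}, there is a Hecke-equivariant injection
\[
 M_\lambda^0\hookrightarrow H^q(\tilde Y,V_\lambda),\qquad
 \tilde Y=\hat\bG(\Q)\backslash\tbG(\A)/\hat K_\infty\hat K^pI.
\]

The right hand side is the cohomology of $\Hom_I(C_\bullet,V_\lambda)$, where $C_\bullet$ is the singular chain complex of $\hat\bG(\Q)\backslash\tbG(\A)/\hat K_\infty\hat K^p$. As $\tilde Y$ has the homotopy type of a finite complex, $C_\bullet$ is homotopy equivalent to a complex of finite free $\Z[I]$-modules. Hence $H^q$ is a subquotient of $V_\lambda^b$, and $U_u$ is induced by a $b\times b$ matrix with entries in $\Z[IuI]$. Neither $b$ nor this matrix depends on $\lambda$.

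Give $V_\lambda$ the norm defined by a lattice stable under the Chevalley model. Then $I$ acts by isometries, and the weight spaces are orthogonal. The operator $\lambda(u)u$ acts on the space of weight $-\lambda+\beta$ by $\beta(u)$. The dimension of this space is at most the number of ways of writing $\beta$ as a sum of positive roots. Only finitely many such $\beta$ have $|\beta(u)|>\eta$. So the operators $\lambda(u)u$ are uniformly compact, and hence so are the operators $\lambda(u)U_u$ on $V_\lambda^b$. We conclude by Lemma \ref{lem:linear}.
\end{proof}

\subsection{Holomorphic forms}

Assume (b). The non-compact roots in $\Phi^+$ are then the roots of $\mathfrak p^+$; let $2\rho_n$ be their sum. Evaluation at a highest weight vector of the lowest $\tilde K_\infty$-type embeds $M_\lambda$ in a space of cusp forms. These forms have weight $\xi=\lambda+2\rho_n$ under $\tilde S$, and are killed by $\mathfrak p^-$ and by the positive compact root vectors. Under multiplication of such forms, weights add.

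The spaces
\[
 \cF_n=\bG(\Q)\backslash\bG(\A)/SK^pI_n
\]
are connected by strong approximation. They are finite \'etale over the flag bundle of a Shimura variety for $\bG^{\ad}$ of neat level. Extend this flag bundle canonically over a toroidal compactification, and let $\bar\cF_n$ be its normalization in $\cF_n$. This is a proper, normal, irreducible variety. For $\xi$ in the root lattice $X^*_{\ad}$ there is an automorphic line bundle $\cL_\xi$ on $\bar\cF_n$. Any $\mu$-invariant cusp form of weight $\xi$ as above is a section of it \cite{Mum}.

We shall use the Hodge--Tate period map. It is constructed in \cite[Theorem 2.1.3]{CS} for Shimura varieties of Hodge type. For all Shimura varieties and their toroidal compactifications, see \cite[\S4.4]{BP} and \cite[\S4]{RC}, which rest on \cite{DLLZ}. It identifies the automorphic torsor at infinite level with the pull-back of the tautological torsor on a flag variety. Passing to flag bundles, we obtain the following statement over $\C_p$. There are a map and isomorphisms
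\[
 \pi:\varprojlim_n\bar\cF_n\to\bG/\cB,\qquad\pi^*\cO(\xi)\cong\cL_\xi\quad(\xi\in X^*_{\ad}),
\]
for the completed structure sheaf, compatible with tensor products. They are equivariant for $I$, and for $G_p$ away from the boundary, with $\pi(xg)=g^{-1}\pi(x)$. Here the sections of $\cO(\xi)$ are the functions $\varphi$ with $\varphi(gb)=\xi(b)\varphi(g)$ for $b\in\cB$.

\begin{proposition}
The uniform slope condition holds in case \textup{(b)}.
\end{proposition}

\begin{proof}
\emph{Step 1: a metric.} We work with Berkovich spaces. Let $D\subset\bG/\cB$ be the residue polydisc of the base point for the Chevalley model. It lies in the big cell and is $I$-stable. Since $u$ is strictly dominant, $u^{-1}D$ lies in a closed $I$-stable polydisc $D'\subset D$.

The set $\cU=\pi^{-1}(D)$ is open, and $\cU'=\pi^{-1}(D')$ is compact. The latter is non-empty. Indeed, the Zariski dense group $G_p$ moves any point of $\bG/\cB$ into the big cell, and a power of $u^{-1}$ then moves it into $D'$.

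For $\xi\in X^*_{\ad}$, let $\sigma_\xi$ be the pull-back of the section $\bar nb\mapsto\xi(b)$ over the big cell. It generates $\cL_\xi$ on $\cU$. Translation by $I$ multiplies it there by a function of absolute value $1$, and translation by $u$ multiplies it by $\xi(u)^{-1}$. For a section $f$ of $\cL_\xi$, we put $|f|=|f/\sigma_\xi|$ on $\cU$.

Choose a multiple $k$ of $m$ with $kX^*_\varepsilon\subset X^*_{\ad}$. If $f\in M_\lambda$ has weight $\xi$, then $f^k$ is a section of $\cL_{k\xi}$, and we put $|f|=|f^k|^{1/k}$. At each $\C_p$-point $x\in\cU$ away from the boundary, this defines a norm on the line in which $f(x)$ lies. For $y\in\scN_0$ we have $xyu\in\cU'$, and
\[
 |(yu)f|(x)=|\xi(u)|^{-1}\,|f|(xyu),
\]
where $|\xi(u)|$ means $|(k\xi)(u)|^{1/k}$. Now $|\xi(u)|=|\lambda_p(u)|\,|(2\rho_n)(u)|$. Hence, for $f\in M_\lambda^0$,
\begin{equation}\label{eq:contract}
 \sup_{\cU}|\lambda_p(u)U_uf|\le|(2\rho_n)(u)|^{-1}\sup_{\cU'}|f|.
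\end{equation}

\emph{Step 2: local generators.} Fix a basis of $X^*_{\ad}$. At a point of $\cU'$, we may approximate each $\sigma_\xi$, for $\xi$ in this basis, by a local generator $e_\xi$ of $\cL_\xi$ at finite level. Then $|e_\xi|=1$ near the point. As $\bar\cF_n$ is proper, each of its points has arbitrarily small affinoid neighbourhoods $V'\subset V$ with $V'$ relatively compact in $V$.

By compactness we obtain finitely many such pairs $V_i'\subset V_i$, with the following properties. Their preimages at infinite level lie in $\cU$, and those of the $V_i'$ cover $\cU'$. On each $V_i$, every $\cL_\xi$ has a generator $e_\xi$ with $|e_\xi|=1$, obtained as a product of the chosen ones. The restriction map
\begin{equation}\label{eq:res}
 \bigoplus_i\cO(V_i)\to\bigoplus_i\cO(V_i')
\end{equation}
is compact, and it does not depend on $\lambda$.

\emph{Step 3: reduction to integral weight.} There are finitely many cosets of $X^*_{\ad}$ in $X^*_\varepsilon$, so we may restrict $\lambda$ to one of them. We may assume that this coset contains a large $\lambda_1$ with a non-zero form $f_1\in M^0_{\lambda_1}$. For $f\in M_\lambda^0$, the product $ff_1^{k-1}$ is $\mu$-invariant, and its weight $\xi'$ lies in $X^*_{\ad}$. Define a linear map
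\[
 \Psi:M_\lambda^0\to\bigoplus_i\cO(V_i),\qquad\Psi(f)=ff_1^{k-1}/e_{\xi'}.
\]
It remains injective after composition with \eqref{eq:res}, because the $\bar\cF_n$ are irreducible. Let $\|\cdot\|_V$ and $\|\cdot\|_{V'}$ be the supremum norms on the two sides of \eqref{eq:res}. We give $M_\lambda^0$ the norm $\|\Psi(f)\|_{V'}$.

In terms of the generators $e_\xi$, we have $\Psi(f)^k=f^k\cdot(f_1^k)^{k-1}$. The second factor is a fixed non-zero-divisor in the reduced affinoid algebra $\cO(V_i')$. Multiplication by it has closed image, so it is bounded below for the supremum norm. Consequently
\[
 \|\Psi(f)\|_V\ll\sup_{\cU}|f|,\qquad\sup_{\cU'}|f|\ll\|\Psi(f)\|_{V'},
\]
with constants independent of $\lambda$ and $f$. Together with \eqref{eq:contract}, this gives
\[
 \big\|\Psi(\lambda_p(u)U_uf)\big\|_V\ll\|\Psi(f)\|_{V'}.
\]
Thus each $\lambda_p(u)U_u$ is a uniformly bounded map to $\bigoplus_i\cO(V_i)$, followed by the single compact map \eqref{eq:res}. These operators are therefore uniformly compact, and Lemma \ref{lem:linear} applies.
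\end{proof}

With Theorem \ref{thm:machine}, this completes the proof of Theorem \ref{thm:fs}.

\end{document}
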